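\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Topological types of plane-to-plane map-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological $\A$-type of a finitely determined real plane-to-plane map-germ is given by its link, a stable map of the circle. We determine exactly which stable maps occur as links, with no restriction on corank or codimension. The criterion is combinatorial and decidable. It is also restrictive: only $k!\,e^{O(k)}$ of the $(2k)!$ orderings of $2k$ critical values occur. As applications, we estimate the number of topological types of projections of smooth surfaces, and we show that some generic curves on the sphere are not links of finitely determined germs from the plane to $3$-space.
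\end{abstract}

\maketitle

\section{Introduction}

We consider singularities of plane-to-plane maps up to topological $\A$-equivalence, that is, up to homeomorphism germs of source and target. In low codimension they are well understood. Rieger \cite{Rieger,Rieger2} listed the smooth and topological types of corank one germs of $\A$-codimension at most $6$, and Kabata \cite{Kabata} gave criteria for recognizing them.

In arbitrary codimension there is a complete invariant. By Fukuda \cite{Fukuda}, a finitely determined germ $f:\R^2,0\to\R^2,0$ is topologically the cone over a stable map of the circle, called its \emph{link}. Moya-P\'erez and Nu\~no-Ballesteros \cite{MN} and Skutlaberg \cite{Skutlaberg} classified germs by their links; see also the survey \cite{Nuno}. This decides whether two given germs have the same topological type. To obtain the list of all types, one must also know \emph{which stable maps of the circle are links}. By analogy with the theorem that all knots are algebraic \cite{AK1}, one might expect that all of them are.

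In this paper we answer this question (Theorem \ref{main}). A \emph{cactus} is a tree-like union of circles. A \emph{tour} of a cactus is a closed path which runs through every edge twice and changes circle at every junction. We prove that a stable map $\gamma$ is a link if and only if there is a commutative diagram
\begin{equation}\label{square}
\begin{CD}
S^1 @>{\gamma}>> S^1\\
@V{\pi}VV @VV{\pi'}V\\
\Gamma @>{g}>> \Gamma'
\end{CD}
\end{equation}
in which $\pi,\pi'$ are tours of cacti, $g$ sends circles into circles, and two simple conditions hold at the junctions. The existence of such a diagram can be decided by an algorithm (Corollary \ref{decide}). This completes the topological classification of finitely determined real plane-to-plane germs.

For example, a stable map commuting with the antipodal map is a link, since we may take $\Gamma=\Gamma'=\R P^1$. For the fold $(x,y^2)$ both cacti are figures eight, and $g$ folds one circle onto an arc and maps the other homeomorphically. In general no diagram exists. The $2k$ critical values of a stable map can be placed in any order, but only $k!\,e^{O(k)}$ of these $(2k)!$ orders occur for links (Theorem \ref{count}).

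We then turn to surfaces in $3$-space. Arnold and Platonova \cite{Arnold,Platonova} classified the projections of a generic smooth surface. For arbitrary smooth surfaces, we show that the finitely determined projections whose contour has $k$ real branches fall into $k!\,e^{O(k)}$ topological types. For singular surfaces, the link of a finitely determined germ $\R^2,0\to\R^3,0$ is a generic closed curve on the sphere, called a \emph{doodle} by Marar and Nu\~no-Ballesteros \cite{MaN}. We prove that not every doodle is a link (Theorem \ref{doodle}).

Restrictions of this kind were found for real plane curves by Kontsevich, Ghys and Simon \cite{Ghys,GS}, and we use their result in \S4. Bodin, Garc\'ia Barroso, Popescu-Pampu and Sorea \cite{BGPS} computed the order of the critical values of a germ $(x,F(x,y))$ on the half-plane $x>0$ from contact trees, under a non-cancellation hypothesis. Our main task is the converse one, to construct a polynomial germ from a diagram \eqref{square}. The plan of realizing the topological data of a resolution algebraically goes back to Akbulut and King \cite{AK2}. Here it first gives only a continuous rational germ. We make this germ analytic by a change of variables in the source (Proposition \ref{denominators}), a step which may be of independent interest.

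In \S2 we recall links and introduce cacti. In \S3 we state and prove the criterion. The counting results and the applications to surfaces are in \S4.

\section{Preliminary}

\subsection{Topological $\A$-classification}\label{links}

A continuous map $\gamma:S\to S'$ between circles is \emph{stable} if it is a local homeomorphism except at finitely many turning points, called \emph{folds}, and the folds have distinct images. We consider such maps up to homeomorphisms of $S$ and $S'$.

Let $V\subset S'$ be a finite set of at least three points which contains the fold values. Each arc between consecutive points of $\gamma^{-1}(V)$ is mapped homeomorphically onto an arc between consecutive points of $V$. So $\gamma$ is determined by the cyclic order of $V$ and the cyclic sequence of the images of the points of $\gamma^{-1}(V)$. We call these data a \emph{Gauss word} of $\gamma$.

Let $f:\R^2,0\to\R^2,0$ be a continuous germ, given by rational functions and analytic off the origin. We call $f$ \emph{tame} if $f^{-1}(0)=\{0\}$, its singularities off the origin are folds, and it is injective on its singular set. Its \emph{link} is the stable map $f:f^{-1}(S_\eps)\to S_\eps$, where $S_\eps$ is a small circle about the origin. Let $\V$ be a finite union of at least three semialgebraic half-branches in the target, containing the discriminant. Then a Gauss word of the link is obtained by listing the images of the half-branches of $f^{-1}(\V)$ in cyclic order.

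A finitely determined germ is $\A$-equivalent to a polynomial germ. By the Mather--Gaffney criterion \cite{Wall}, a polynomial germ is finitely determined if and only if its complexification is finite, has only folds off the origin, and is injective on its critical curve. In particular it is tame.

\begin{thm}[\cite{Fukuda,MN,Skutlaberg}]\label{cone}
A finitely determined plane-to-plane germ is topologically $\A$-equivalent to the cone over its link. Two such germs are topologically $\A$-equivalent if and only if their links are equivalent.
\end{thm}

\subsection{Cacti and tours}

\begin{defin}
A \emph{cactus} is a union $\Gamma$ of finitely many circles such that any two meet in at most one point and the intersection graph of the circles is a tree. A point lying on two circles is a \emph{junction}. The components of the complement of the junctions are the \emph{edges}.

A \emph{tour} of $\Gamma$ is a locally injective continuous map $\pi:S\to\Gamma$ from a circle such that each point of an edge has exactly two preimages, and $\pi$ changes circle whenever it passes through a junction.
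\end{defin}

A tour passes four times through each junction, and each passage joins a half-edge of one circle to a half-edge of the other. There are two possibilities. At a \emph{crossing}, each of the four such pairs of half-edges is joined once. At a \emph{tangency}, two disjoint pairs are joined twice each.

\subsection{Necklaces}\label{necklaces}

Let $N$ be a smooth surface and $E\subset N$ a cactus whose circles are smooth and meet transversally. We regard $N$ as a germ along $E$. Cutting $N$ along $E$ replaces each point of $E$ by one point for each adjacent half-plane or quadrant. We call $(N,E)$ a \emph{necklace} if the resulting boundary $S$ is a single circle; the word is borrowed from \cite{Ghys}.

The projection $S\to E$ is then a tour with only crossings. Conversely, every such tour comes from a necklace: take a square with its two axes for each junction and a band for each edge, and glue them as the tour prescribes. A continuous map $G:N\to N'$ of necklaces with $G^{-1}(E')=E$ induces a continuous map $S\to S'$.

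A composition $\beta:N\to\R^2$ of one or more point blow-ups over the origin gives a necklace with $E=\beta^{-1}(0)$, which we call \emph{standard}. Such an $N$ is a nonsingular real affine variety. Its \emph{regular} functions, the rational functions without real poles, are therefore $C^\infty$-dense on compact sets \cite{BCR}.

Each point $q\in E$, and each center $q$ of a blow-up, has \emph{standard coordinates} $z=(z_1,z_2)$ centered at $q$. They are obtained from the coordinates of the plane by successive substitutions
$$(z_1,z_2)\mapsto(z_1,z_1(z_2+c))\quad\text{or}\quad (z_1,z_2)\mapsto(z_1z_2,z_2).$$
They are rational functions on the plane. In these coordinates the blow-down map is polynomial, and the exceptional circles through $q$ are coordinate axes.

The next lemma uses the calculus of real blow-ups of Kobayashi and Kuo \cite{KK}.

\begin{lem}\label{standard}
After finitely many blow-ups at junctions, every necklace becomes diffeomorphic to a standard one.
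\end{lem}

\begin{proof}
If the assertion holds for a blow-up of $N$ at a junction, it holds for $N$. If it holds for $N$, it holds for the blow-up of $N$ at any point $q\in E$. Indeed, either $q$ is one of the centers used for $N$, or we blow up $q$ after all of these. So we may blow up junctions and blow down circles freely.

A circle can be blown down if it is one-sided and meets at most two other circles. A blow-up at a point of a circle changes that circle from one-sided to two-sided or conversely.

We use induction on the number of circles. A necklace with one circle is a M\"obius band, which is standard. Otherwise choose a root of the tree of circles, a leaf $C$ farthest from the root, and its parent $C'$. All children of $C'$ are leaves. If one of them is one-sided, we blow it down.

Suppose they are all two-sided. A two-sided leaf sends the tour back along the half-edge of $C'$ by which it arrived. Two such leaves would divide $C'$ into two arcs which the tour could not both visit. So $C$ is the only child, and $C'$ meets at most two circles. If $C'$ is two-sided, blow up $C\cap C'$ and then blow down $C$. This gives the same tree with $C'$ one-sided. Now blow down $C'$.
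\end{proof}

\section{Criterion for links}

Our main theorem is the following.

\begin{thm}\label{main}
A stable map $\gamma:S\to S'$ is equivalent to the link of a finitely determined germ $\R^2,0\to\R^2,0$ if and only if there are tours of cacti $\pi:S\to\Gamma$ and $\pi':S'\to\Gamma'$, and a continuous map $g:\Gamma\to\Gamma'$ with $g\circ\pi=\pi'\circ\gamma$, such that:
\begin{enumerate}
\item $g$ maps each circle of $\Gamma$ into a circle of $\Gamma'$;
\item the junctions of $\Gamma$ are exactly the preimages of the junctions of $\Gamma'$, and no fold of $\gamma$ lies over a junction;
\item $\pi'$ has only crossings.
\end{enumerate}
\end{thm}

By Theorem \ref{cone}, the topological $\A$-types of finitely determined germs correspond bijectively to the equivalence classes of these stable maps.

\begin{cor}\label{decide}
There is an algorithm which decides, from a Gauss word, whether a stable map is the link of a finitely determined germ.
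\end{cor}

\begin{rem}
The germs which we construct have corank two in general. The theorem does not say which links are realized in corank one.
\end{rem}

Necessity comes from resolution of singularities. For sufficiency we improve a realization of $\gamma$ in four steps:

\medskip
\begin{tabular}{ll}
(\emph{step 1}) & a smooth map of standard necklaces;\\
(\emph{step 2}) & a tame rational germ;\\
(\emph{step 3}) & a tame analytic germ;\\
(\emph{step 4}) & a finitely determined polynomial germ.
\end{tabular}

\subsection{Necessity}

Let $f$ be a finitely determined polynomial germ. Let $\Delta\subset\C^2$ be the union of its complex discriminant and two further real lines through the origin. Choose a sequence of blow-ups $N'_\C\to\C^2$, invariant under conjugation, which separates the branches of $\Delta$ and after which the total transform $D'$ has normal crossings.

We apply Jung's method \cite[III.5--6]{BHPV}. Let $Y$ be the normalization of the dominating component of the pull-back of $N'_\C$ by $f$. The map $Y\to N'_\C$ is finite and unramified outside $D'$. Over a smooth point of $D'$ it has the form $(t,y)\mapsto(t^e,y)$. At a point of $Y$ over a node, the preimage of $D'$ has two branches, one over each branch of $D'$. The minimal resolution $N_\C\to Y$ replaces this point by a chain of rational curves, possibly empty, which meets these two branches at its two ends.

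The modification $N_\C\to\C^2$ is a composition of point blow-ups, and the construction commutes with conjugation. Taking real points gives a map $G:N\to N'$ of standard necklaces which lifts $f$.

We may assume that the chain is empty wherever a real critical branch of $f$ meets $E$. To see this, take coordinates with $E=\{a=0\}$ and critical branch $\{b=0\}$. In the target let $E'=\{u=0\}$, and let $\{w=0\}$ be the image of the branch. Since $f$ folds along the complex branch and is injective on it,
$$u\circ G=a\cdot(\text{unit}),\qquad w\circ G=a^jb^2\cdot(\text{unit}).$$
Blow up the target $j$ more times along the branch $w=0$. The map becomes $(a,b^2)$ up to units, so it is finite near the point. By normality, this neighborhood is then an open subset of the new $Y$.

Put $\Gamma'=E'$, with its tour $\pi':S'\to\Gamma'$. Let $\Gamma$ be the image of $E$ in $Y$, that is, $E$ with the chains collapsed, and let $g$ be induced by $G$. Let $S$ be obtained from the boundary circle of $N$ by collapsing each maximal arc over a chain. We obtain maps $\pi:S\to\Gamma$ and $\gamma:S\to S'$ with $g\circ\pi=\pi'\circ\gamma$.

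Consider a chain with a real point. The branches at its two ends lie over different real branches of $D'$. Hence conjugation preserves them and every curve of the chain, and all nodes of the chain are real. The four quadrants at one end therefore continue along the chain to the four quadrants at the other end.

If the chain lies over a junction of $E'$, both end branches belong to $E$. It collapses to a junction of $\Gamma$ with four passages, each changing circle. Otherwise one end branch belongs to $E$, and the other is the strict transform of a branch of $f^{-1}(\Delta)$. The four quadrants join in pairs across the latter. The chain then collapses to a point of an edge with two preimages in $S$, and each of these is the end of exactly one half-branch of $f^{-1}(\Delta)$. The same conclusions hold for empty chains.

Let $V\subset S'$ be the set of ends of the real half-branches of $\Delta$. The map $\gamma$ is locally injective off $\gamma^{-1}(V)$, by the local form over smooth points of $D'$ and the description over junctions. We have just seen that its Gauss word is that of the link. So $\gamma$ is equivalent to the link.

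Finally, $\pi$ is locally injective. At the folds this holds because the chains are empty there. Elsewhere it holds because $g\circ\pi=\pi'\circ\gamma$ is locally injective. Thus $\pi$ is a tour, and (1)--(3) hold. \qed

\subsection{Step 1: a smooth model}

Let $G:N\to N'$ be a smooth map of necklaces with $G^{-1}(E')=E$. Suppose that local equations of the circles of $E'$ pull back to units times monomials in local equations of the circles of $E$. The logarithmic $2$-forms on $N$ are locally generated by $\omega=dt\wedge dy/t$ along an edge $\{t=0\}$, and by $\omega=da\wedge db/(ab)$ at a junction. With $\omega'$ defined in the same way on $N'$, we have
$$G^*\omega'=\Lambda\,\omega$$
for a smooth function $\Lambda$, which is well defined up to a unit.

\begin{defin}
Such a map $G$ is \emph{admissible} if $\Lambda\ne0$ on $E$ except at finitely many \emph{fold points}. These are required to have distinct images, and near each of them $G$ must have the form $(t,y)\mapsto(t,y^2)$, where $E$ and $E'$ are given by $t=0$.
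\end{defin}

We record some consequences of this definition. If a junction were mapped to an edge, $G^*\omega'$ would have no double pole there, and $\Lambda$ would vanish. So junctions are mapped to junctions. Over an edge of $E'$, the map has the form $(\pm t^e,y)$ away from the fold points.

If a point of an edge is mapped to a junction with coordinates $(u,w)$, then its whole circle is contracted to that junction. Locally $u=t^\mu U$ and $w=t^\nu W$ with units $U,W$, and on the circle
\begin{equation}\label{contracted}
\Lambda=\partial_y\log|W^\mu/U^\nu|\ne0 .
\end{equation}
Each remaining circle is mapped into a circle, by a map with finite fibers which is nowhere flat.

Collapsing the arcs of $S$ over contracted circles, we obtain a map of circles $\partial G$. It is stable, and its folds are the points over the fold points. Indeed, along an arc of $S$ which avoids these points, $G$ is a local diffeomorphism on the adjacent part of $N\setminus E$. Its orientation sign is constant there, and this sign is the direction in which $\partial G$ moves.

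\begin{lem}\label{readlink}
Let $G$ be an admissible map of standard necklaces, with blow-down maps $\beta,\beta'$. If $\beta'\circ G$ is regular, then $\beta'\circ G\circ\beta^{-1}$ is a tame germ with link $\partial G$.
\end{lem}

\begin{proof}
Off $E$, the map $G$ is singular only along the fold curves through the fold points, and their images are disjoint. So the germ is tame. Let $\V$ consist of these images and two more arcs transverse to edges of $E'$, and let $V\subset S'$ be the set of ends. By the local forms over the edges, each point of $(\partial G)^{-1}(V)$ is the end of exactly one half-branch of the preimage of $\V$. Hence the Gauss words agree.
\end{proof}

\begin{prop}\label{model}
If $\gamma$ satisfies the condition of Theorem \ref{main}, it is equivalent to $\partial G$ for an admissible map $G$ of standard necklaces.
\end{prop}

\begin{proof}
By (3), the tour $\pi'$ comes from a necklace $N'$ made of squares with coordinates $(u,w)$ and bands with coordinates $(t,y)$. On their overlaps we let these coordinates agree up to order, signs and a translation of $y$. We construct $N$ and $G$ piece by piece.

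\emph{Edges.} Parametrize an edge of $\Gamma$ so that $g$ is smooth on it, with nondegenerate critical points. The two arcs of $S$ over this edge are mapped either to different sides of the target edge or to the same side. Put $e=1$ in the first case and $e=2$ in the second. Map a band by $(t,y)\mapsto(\pm t^e,g(y))$, with the sign given by $\gamma$.

Over a critical point of $g$ there are two folds of $\gamma$. Their images are distinct, so they fill the fiber of $\pi'$. Thus $e=1$ on such an edge, and distinct critical points of $g$ have distinct images.

\emph{Crossings.} By (1) and (2), the two circles through any junction of $\Gamma$ are mapped into the two different circles through its image. At a crossing take a square, and map it by
$$(u,w)=(\pm a^i,\pm b^j),\qquad i,j\in\{1,2\}.$$
Choose the signs and exponents so that the four half-edges are mapped as by $g$.

\emph{Tangencies.} Take an annulus with coordinates $c\in(-1,1)$ and $\theta\in\R/\pi\mathbb{Z}$. Let the two given circles be $\{\theta=0\}$ and $\{\theta=\pi/2\}$, with the half-edges joined by the tour on the same side of $\{c=0\}$. Add the circle $\{c=0\}$ to $E$, and put
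$$(u,w)=(\pm c^i\sin^2\theta,\ \pm c^j\cos^2\theta),\qquad i,j\in\{1,2\}.$$
Again the signs and exponents are chosen according to $g$. Here
$$\frac{du\wedge dw}{uw}=-2\,(i\sin^2\theta+j\cos^2\theta)\,\frac{dc\wedge d\theta}{c\sin\theta\cos\theta},$$
so $\Lambda\neq0$.

By (3), a passage of $\pi'$ is determined by its two half-edges. So in both junction models the quadrants are mapped as the passages are mapped by $\gamma$. Along each half-edge, the junction model can therefore be written as $(\pm t^e,y)$ with the same sign and exponent as on the band. We glue the pieces by these coordinates. The boundary is the tour $\pi$ with arcs inserted at the tangencies, so $N$ is a necklace. The map $G$ is admissible, and $\partial G=\gamma$.

It remains to make the necklaces standard. A blow-up at a junction pulls back a generator of the logarithmic $2$-forms to a generator. Hence blowing up a junction of $N$ preserves admissibility. If we blow up a junction of $N'$, its ideal $(u,w)$ pulls back to an ideal generated locally by two monomials. By the Euclidean algorithm on the exponents, this ideal becomes locally principal after blow-ups at junctions of $N$. Then $G$ lifts to an admissible map. Neither operation changes the Gauss word of $\partial G$. Now apply Lemma \ref{standard}, first to $N'$ and then to $N$.
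\end{proof}

\subsection{Step 2: rational approximation}

An arbitrary regular approximation of $\beta'\circ G$ need not lift to $N'$. We must also preserve certain orders of vanishing along $E$. For this we approximate in birational coordinates of the target, in the spirit of the theorem of Bochnak and Kucharz \cite{BK} on maps from curves to rational varieties.

\begin{prop}\label{rational}
Let $G$ be an admissible map of standard necklaces. Then there is an admissible map $\tilde G$ such that $\beta'\circ\tilde G$ is regular and $\partial\tilde G$ is equivalent to $\partial G$.
\end{prop}

\begin{proof}
Put $F=\beta'\circ G$. For a circle $C\subset E$, let $\ord_C$ denote the order of vanishing along $C$ at the points of a dense open subset of $C$.

Choose standard coordinates at all centers of $\beta'$, and at finitely many points whose coordinate neighborhoods cover $E'$. Let $\mathcal P$ be the finite set of their numerators and denominators, which are polynomials on the target plane. We first show that, near $E$, the map $F$ is a $C^\infty$-limit of regular maps $\tilde F$ such that
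\begin{equation}\label{orders}
\ord_C(A\circ\tilde F)=\ord_C(A\circ F)\qquad\text{for all $C$ and all $A\in\mathcal P$.}
\end{equation}

\emph{The orders.} Fix $C$. If it is contracted, let $(u,w)$ be standard coordinates at the junction $G(C)$. Otherwise take standard coordinates at a point of an edge of the circle containing $G(C)$, with this circle equal to $\{u=0\}$. Write $\beta'=\Phi(u,w)$ with $\Phi$ polynomial. Let $\mu,\nu$ be the orders of $u\circ G$ and $w\circ G$ along $C$, so that $\nu=0$ in the second case. If $A\circ\Phi=\sum a_{ij}u^iw^j$, then
\begin{equation}\label{weight}
\ord_C(A\circ F)=\min\{\mu i+\nu j: a_{ij}\ne0\}.
\end{equation}
Indeed, the terms of lowest weight cannot cancel on an arc of $C$. This follows from \eqref{contracted} in the first case. In the second case it holds because $w\circ G$ is not constant on any arc. Fix an integer $L$ larger than all these orders.

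\emph{Rational jets along one circle.} Let $(r,\theta)$ be polar coordinates for the standard coordinates at the center whose blow-up created $C$. They are smooth near $C$, up to $(r,\theta)\sim(-r,\theta+\pi)$, and they are local coordinates along its edges. Near $C$, the function $\theta$ is constant on each circle meeting $C$. Expand
$$u\circ G=\sum_{k<L}u_k(\theta)r^k+O(r^L),\qquad w\circ G=\sum_{k<L}w_k(\theta)r^k+O(r^L).$$

The coefficients are smooth outside a finite set $Z$, in which we include the junctions. At $Z$ they have poles of finite order. To see this, note that $u\circ G$ and $w\circ G$ are locally quotients of smooth functions whose denominators are not flat on $C$, and that $\partial/\partial r$ is locally a meromorphic vector field with no pole along $C$. So each coefficient has the form $s/T$, with $s$ smooth and $T$ a trigonometric polynomial.

Approximate $s$ by a trigonometric polynomial with the same jets of very high order at $Z$ and at the zeros of $T$. We obtain rational functions $\tilde u_k,\tilde w_k$ of $\cos\theta,\sin\theta$ such that $\tilde u_k-u_k$ and $\tilde w_k-w_k$ are smooth, are $C^\infty$-small, and vanish on $Z$ to any prescribed order. By averaging we retain the parity $(-1)^k$ under $\theta\mapsto\theta+\pi$. We keep $\tilde u_k=0$ for $k<\mu$ and $\tilde w_k=0$ for $k<\nu$. Define $\delta_k$ by
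$$\Phi\Big(\sum\tilde u_kr^k,\sum\tilde w_kr^k\Big)=F+\sum_{k<L}\delta_k(\theta)r^k+O(r^L).$$

Since $\Phi$ is polynomial, each term of $\delta_k$ contains one of the above differences as a factor. If the prescribed order is high enough, this factor cancels all poles. Then $\delta_k$ is smooth and small, and it vanishes to order $L$ on $Z$. Multiply $\sum\delta_kr^k$ by a fixed cut-off function supported near $C$ and equal to $1$ on a neighborhood of $C$. The result is small and smooth on $N$, and it vanishes to order $L$ along every other circle.

Add these corrections, for all $C$, to $F$. We obtain a smooth map $F_1$ close to $F$ whose jets of order less than $L$ along every circle are rational. It satisfies \eqref{orders}: the coefficients of $A\circ F_1$ below the weight \eqref{weight} vanish, and the coefficient of that weight is a rational function which is nonzero by closeness.

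\emph{Extension.} Let $I$ be the ideal of regular functions vanishing on $E$. Suppose that $F_1-P\in I^kC^\infty$ for some regular map $P$ and some $k<L$. Each component of $F_1-P$ defines a section of the line bundle $I^k/I^{k+1}$ on $E$. On each circle this section is smooth and rational, hence regular, and its values agree at the junctions. It is therefore a regular section on $E$. Since $N$ is affine, it comes from an element of $I^k$.

By induction, $F_1=P+\sum e_j\psi_j$ with $P$ regular, $e_j\in I^L$ and $\psi_j$ smooth. Replacing the $\psi_j$ by regular approximations gives $\tilde F$.

\emph{Lifting.} We lift $\tilde F$ through the blow-ups of the target one at a time. Suppose that $F$ and $\tilde F$ have close lifts $H$ and $\tilde H$ to an intermediate surface. Let $q$ be the next center, with standard coordinates $(u,w)$. Near a point of $H^{-1}(q)$ we have
$$(u,w)\circ H=m\cdot(U,W),\qquad (U,W)\neq(0,0),$$
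where $m$ is a monomial in local equations of $E$. By \eqref{orders}, $(u,w)\circ\tilde H$ is also divisible by $m$. Division by $m$ is continuous in the $C^\infty$-topology, so the quotient is close to $(U,W)$. Away from $H^{-1}(q)$, the map $\tilde H$ avoids $q$. Thus $\tilde H$ lifts, and its lift is close to that of $H$.

In the end we obtain $\tilde G:N\to N'$ close to $G$. By the same argument, local equations of $E'$ pull back to the same monomials, multiplied by units close to the original ones. So $\tilde\Lambda$ is close to $\Lambda$. The fold points persist by the Morse lemma with parameters. Hence $\tilde G$ is admissible, and $\partial\tilde G$ has the same Gauss word as $\partial G$.
\end{proof}

\subsection{Step 3: removing denominators}

The function $x^3/(x^2+y^2)$ becomes a polynomial after the substitution $(x,y)\mapsto(x^2+y^2)(x,y)$. We apply this observation to one exceptional circle at a time.

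\begin{prop}\label{denominators}
Let $F$ be a rational map from $\R^2$ to $\R^p$. Suppose that, for some standard necklace, $F\circ\beta$ is analytic near $E$ and vanishes on $E$. Then there is a rational homeomorphism $\varphi$ of $\R^2$, which fixes the origin and is an analytic diffeomorphism elsewhere, such that $F\circ\varphi$ is analytic at the origin.
\end{prop}

\begin{proof}
We use induction on the number of blow-ups. Let $q$ be the last center. Let $M$ be the surface obtained by performing only the chain of blow-ups which leads to $q$, and let $E_M\subset M$ be the preimage of the origin. The standard coordinates $z$ at $q$ identify a Zariski open set $U\subset M$ with $\R^2$. Each component of $M_\C\setminus U_\C$ is the strict transform of an axis of an earlier chart, so it has infinitely many real points.

Write $F=P(z)/Q(z)$ in lowest terms, and let $Q_d$, of degree $d$, be the initial form of $Q$. If $d=0$, the last blow-up is unnecessary. Suppose $d>0$. Since $F$ is analytic along the exceptional circle of $q$, the strict transform of $Q=0$ has no real point on that circle. So we may assume that $Q_d$ is positive definite. Since $F$ vanishes on that circle, $P$ has order greater than $d$.

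Choose a polynomial $h(z)$ with $h(0)=1$ which vanishes on the components of $E_M\cap U$ not passing through $q$. For $n$ large and then $\eps>0$ small, put
$$\varphi(z)=\kappa(z)\,z,\qquad \kappa=\frac{Q_d^{\,n}}{Q_d^{\,n}+\eps h^2}.$$

\emph{The composite $F\circ\varphi$ is analytic at $q$.} We have $Q(\kappa z)=\kappa^d(Q_d+\kappa s)$ and $P(\kappa z)=\kappa^{d+1}s'$ with $s,s'$ analytic. Hence
$$F\circ\varphi=\frac{(\kappa/Q_d)\,s'}{1+(\kappa/Q_d)\,s}.$$
For $n\ge2$ the function $\kappa/Q_d$ is analytic and vanishes at $q$.

\emph{The map $\varphi$ is a homeomorphism of $U$, and a diffeomorphism off $q$.} It preserves each ray. With $\rho=|z|$,
$$\rho^2\,\partial_\rho\Big(\frac1{|\varphi|}\Big)=-1+\eps\,\frac{2h\rho\,\partial_\rho h-(1+nd)h^2}{Q_d^{\,n}}.$$
The last fraction is negative near $q$, and it is bounded elsewhere if $nd\geq2\deg h$. So for small $\eps$, the function $|\varphi|$ increases from $0$ to $\infty$ with positive derivative on each ray. Since $\varphi$ preserves the axes and fixes $\{h=0\}$, it preserves $E_M\cap U$.

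\emph{The map $\varphi$ extends by the identity to $M\setminus U$, as a local analytic diffeomorphism.} The set $\{Q_d=0\}\subset U_\C$ is a union of non-real lines. The blow-down map is polynomial and nonconstant on each of them, hence proper. So these lines are closed in $M_\C$. Also $1/Q_d\to0$ at infinity in the real plane $U$. It follows that $1/Q_d$ is holomorphic near $M_\C\setminus U_\C$ and vanishes on this curve.

Let $b$ be a local reduced equation of this curve. Both $h$ and the Euler field $\xi=z_1\partial_1+z_2\partial_2$ have poles of order at most some $m$ along $b=0$. For large $n$, the function $\log\kappa$ is therefore divisible by $b^{m+2}$. The point $\varphi(x)$ is obtained by following $\xi$ from $x$ for the complex time $\log\kappa(x)$. As long as $|b|\ge|b(x)|/2$, this trajectory has length $O(|b(x)|^2)$. So for small $b(x)$ it never leaves that region, and
$$\varphi(x)-x=O(|b(x)|^2)$$
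in local complex coordinates. By Riemann's extension theorem, $\varphi$ is holomorphic along $b=0$ and tangent to the identity there.

Thus $\varphi$ is a homeomorphism of $M$ which preserves $E_M$ and is an analytic diffeomorphism off $q$. It descends to the plane. To make $F\circ\varphi$ analytic, it suffices to perform the blow-ups which produce $M$ and then, transported by $\varphi^{-1}$, the remaining ones other than that of $q$. This is one blow-up fewer, so the induction hypothesis applies.
\end{proof}

\subsection{Step 4: finite determinacy}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $\gamma$ satisfies the condition. Propositions \ref{model} and \ref{rational} and Lemma \ref{readlink} give a tame germ with link $\gamma$. By Proposition \ref{denominators} there is a tame germ $f=(f_1,f_2)$ with the same link which is analytic at the origin.

This link depends only on a finite jet of $f$; compare \cite{MN2}. Indeed, choose target axes which meet the discriminant only at the origin, and let $\lambda$ be the Jacobian of $f$. The link is determined by the half-branches of $\lambda=0$, $f_1=0$ and $f_2=0$, together with their cyclic order and that of their images. The function $R=\lambda f_1f_2$ has no critical zero off the origin. By the \L ojasiewicz inequality, $|R|+|\nabla R|\ge|z|^a$ near the origin for some $a$. A perturbation of $f$ of sufficiently high order therefore creates no new half-branches, and moves the old ones only by an arbitrarily high power of $|z|$. Distinct half-branches, and distinct images, have finite order of contact. So both cyclic orders are preserved.

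Finite $\A$-determinacy holds in general for plane-to-plane germs \cite{duPlessis}. In particular, every jet is the jet of a finitely determined polynomial germ. Applying this to a high jet of $f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decide}]
It is decidable whether a sentence of monadic second-order logic has a model among the finite labelled graphs of tree-width at most a given number \cite{Courcelle,Seese}. We reduce the criterion to this problem.

Let $s$ be the largest number of preimages of a point under $\gamma$. Given a diagram as in Theorem \ref{main}, subdivide $S,S',\Gamma,\Gamma'$ into simple graphs so that all four maps send edges onto edges and the points of $V$ are vertices. Take their disjoint union, add labelled edges recording the four maps, and label the points of $V$ and $\gamma^{-1}(V)$.

At most $8s+5$ vertices of this graph lie over each vertex of $\Gamma'$, and adjacent vertices lie over equal or adjacent vertices. Since a cactus has tree-width $2$, the graph has tree-width less than $3(8s+5)$.

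The circles of a cactus are exactly its cycles. Hence the following are expressible by monadic second-order formulas: $S,S'$ are cycles; $\Gamma,\Gamma'$ are cacti; $\pi,\pi'$ are tours; the diagram commutes and satisfies (1)--(3); and the upper map folds only over $V$ and has the given Gauss word. Their conjunction has a model within the above bound on tree-width if and only if $\gamma$ is a link.
\end{proof}

\section{Application to surfaces in $3$-space}

The tours in Theorem \ref{main} pair the folds of a link, and also their values. These pairings join the two halves of each real branch of the critical curve and of the discriminant. The results of this section need only such pairings of half-branches.

\subsection{Chord diagrams}

Number the half-branches of a real analytic plane curve germ $1,\dots,2k$ in cyclic order. Exchanging the two halves of each branch gives an involution $\iota$ without fixed points. We call such an involution \emph{analytic}, and we draw it as $k$ chords of a circle. We use two known results.

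\begin{thm}[Ghys--Simon \cite{GS}]\label{gem}
An analytic involution does not contain five chords whose intersection graph consists of a path on four vertices and a fifth vertex joined to all four.
\end{thm}

A matrix of zeros and ones \emph{avoids} a permutation $P$ if no submatrix has ones at all positions where the matrix of $P$ has ones. We identify permutations with their matrices.

\begin{thm}[Marcus--Tardos \cite{MT}]\label{MT}
For every permutation $P$ there is $c\ge1$ such that a $k\times k$ matrix avoiding $P$ has at most $ck$ ones, and at most $c^k$ permutations of $k$ letters avoid $P$.
\end{thm}

\begin{lem}\label{avoid}
Analytic involutions avoid $P=(7,9,6,8,10,2,4,1,3,5)$.
\end{lem}

\begin{proof}
Suppose that $P$ occurs in $\iota$. Let $s$ be the largest position and $t$ the smallest value among its first five entries. If $s<t$, all positions of these entries precede all their values. Otherwise, all values of the last five entries precede all their positions. In both cases we find five chords joining two disjoint arcs in the pattern $(2,4,1,3,5)$ or its inverse. Their intersection graph is the one excluded by Theorem \ref{gem}.
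\end{proof}

From now on, $c$ is the constant of Theorem \ref{MT} for this $P$.

\subsection{Projections of smooth surfaces}

Let $\gamma$ be a stable map with $2k$ folds. After choosing base points and orientations, we can compare the order of the folds with the order of their values. This gives a \emph{fold permutation} $\sigma$ of $2k$ letters. Every permutation occurs for some stable map, since we can go from each fold value to the next, alternately clockwise and counterclockwise.

A corank one germ is equivalent to a germ $(x,F(x,y))$, which is the parallel projection of the surface $z=F(x,y)$ along the $y$-axis. So the singularities of parallel or central projections of smooth surfaces are exactly the corank one germs.

\begin{thm}\label{count}
There is a constant $K$ such that, for all $k\ge1$, each of the following numbers lies between $K^{-k}k!$ and $K^kk!$:
\begin{enumerate}
\item the number of permutations of $2k$ letters which are fold permutations of links of finitely determined germs;
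\item the number of topological $\A$-types of finitely determined projections of smooth surfaces whose apparent contour has $k$ real branches.
\end{enumerate}
In particular, for every large $k$ there are stable maps with $2k$ folds which are not links.
\end{thm}

\begin{proof}
A finitely determined germ is injective on its critical curve. It therefore maps the two halves of a critical branch to the two halves of a branch of the discriminant. So there is an analytic involution $\iota$ such that $\iota'=\sigma\iota\sigma^{-1}$ is also analytic. By Lemma \ref{avoid} there are at most $c^{4k}$ pairs $(\iota,\iota')$, and each pair allows $2^kk!$ permutations $\sigma$. This gives the upper bound in (1).

For a germ $(x,F(x,y))$, the preimage of the vertical axis is the vertical axis. Its link is determined by $\sigma$, the positions of the vertical half-axes among the folds and among the fold values, and the images of the half-axes and half-planes. There are $O(k^4)$ choices for these extra data. This gives the upper bound in (2).

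By Davis \cite{Davis}, every alternating sequence of $k$ distinct real numbers is the sequence of critical values of a real polynomial $p$ of degree $k+1$. The germ $(x,x^{k+1}p(y/x))$ is finitely determined by the criterion in \S\ref{links}. On the half-plane $x>0$ its fold values are in the given order. There are at least $k!/2^k$ alternating permutations of $k$ letters, and one topological type has at most $16k^2$ fold permutations. This gives both lower bounds.
\end{proof}

\subsection{Doodles of singular surfaces}

The link of a finitely determined germ $f:\R^2,0\to\R^3,0$ is the restriction of $f$ over a small sphere. It is an immersion $S^1\to S^2$ whose only multiple points are transverse double points, that is, a doodle \cite{MaN}.

Let $k$ be even, and take $k$ lines $y=a_ix+b_i$ in general position. Cut them off outside a vertical strip containing all their intersections. Join their ends in order of slope, alternately on the right and on the left, and join the two remaining ends. This can be done without new crossings, and it gives a doodle in $\R^2\subset S^2$.

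\begin{thm}\label{doodle}
Choose the points $p_i=(a_i,b_i)$ independently and uniformly in the unit square. With probability tending to $1$ as $k\to\infty$, the resulting doodle is not equivalent to the link of any finitely determined germ $\R^2,0\to\R^3,0$.
\end{thm}

We identify each line with its point $p_i$. For a set $B$ of $r$ lines and two further lines $p,p'$, let $\tau(B;p,p')$ be the permutation which compares the orders in which the lines of $B$ cross $p$ and $p'$.

\begin{lem}\label{random}
Let $\delta,\eps>0$, and let $r$ be sufficiently large in terms of $\delta,\eps$. Fix points $p,p'$ of the square with $|p-p'|\ge\delta$, and let $B$ consist of $r$ independent uniform points. Then $\tau(B;p,p')$ takes each value with probability at most $\eps^r$.
\end{lem}

\begin{proof}
The abscissa at which a line $q$ crosses $p$ is minus the slope of the segment $pq$ in the $(a,b)$-plane. So $\tau$ compares the slopes of the points of $B$ as seen from $p$ and from $p'$.

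Fix $\eta\in(0,1)$. Call a chord of the square through $p$ \emph{bad} if its length, or its angle with $pp'$, is less than $\theta$. A random point lies on a bad chord with probability at most $4\theta+\pi\theta^2$. Choose $\theta$ so that this is at most $\eta$.

Divide the slopes at $p'$ into $m$ intervals of equal angle. On a chord which is not bad, the conditional density of the point is proportional to the distance from $p$, so it is at most $4/\theta$. The line of the chord is at distance at least $\delta\sin\theta$ from $p'$. Hence each interval of slopes cuts out a length at most $2\pi/(m\delta\sin\theta)$. Choose $m$ so large that each interval has conditional probability at most $\eta$.

More than half of the points of $B$ lie on bad chords with probability at most $2^r\eta^{r/2}$. Otherwise, condition on the slopes seen from $p$. The value of $\tau$ and the numbers of points in the $m$ intervals determine the interval of every point. So each value of $\tau$ has probability at most
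$$\big(2^r+(r+1)^m\big)\,\eta^{r/2}.$$
Taking $\eta$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doodle}]
The source circle of the doodle is divided into $k$ arcs, one for each line. Let $x_{ij}$ be the point of the $i$-th arc where it crosses the $j$-th line.

Suppose that the doodle is the link of a finitely determined polynomial germ $f$. The points $x_{ij}$ correspond to the half-branches of its double point curve in $\R^2$. Let $\iota$ be the analytic involution of this curve. The pairs $(z,z')$ with $z\ne z'$ and $f(z)=f(z')$ form, together with the origin, an analytic curve in $\R^4$. Both of its projections to $\R^2$ are injective, so they send the two halves of a branch to the two halves of a branch. Therefore
\begin{equation}\label{commute}
\iota(x_{ij})=x_{i'j'}\quad\Longrightarrow\quad\iota(x_{ji})=x_{j'i'}.
\end{equation}
We show that, with probability tending to $1$, no analytic involution has this property.

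Let $R$ be the set of pairs $(i,i')$ such that $\iota$ sends some point of arc $i$ to arc $i'$. Ordered as the arcs are, the matrix of $R$ avoids $P$, because $\iota$ does. So $|R|\le ck$.

Form a bipartite graph on two copies of $R$ by joining $(i,i')$ on the left to $(j,j')$ on the right whenever $\iota(x_{ij})=x_{i'j'}$ and $i\ne i'$. Since $\iota$ has no fixed point, \eqref{commute} shows that there are at least $k(k-1)/2$ edges. There are at most $k^2$. By the Cauchy--Schwarz inequality, for large $k$ there are at least $k^3/(5c)$ triples consisting of a left vertex and an ordered pair $(j,j'),(l,l')$ of its neighbors.

Put $\delta=1/(10c)$. Every disc of radius $\delta$ meeting the unit square lies in one of finitely many squares of area $9\delta^2<\delta$. So with probability tending to $1$, each such disc contains at most $\delta k$ of the points $p_i$. We assume this from now on. Distinct neighbors of a left vertex have distinct second indices. Hence at most $\delta k^3$ of the triples have $|p_{j'}-p_{l'}|<\delta$. It follows that some $(j,j')$ and $(l,l')$ with $|p_{j'}-p_{l'}|\ge\delta$ have at least $k/(10c^3)$ common neighbors.

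These common neighbors form a partial injection $i\mapsto i'$ without fixed points. We can select at least a third of them so that no index occurs twice. Discard those which involve $j,l,j'$ or $l'$. For large $k$ we obtain a bijection $i\mapsto i'$ between disjoint sets of lines $A$ and $B$ of size
$$r=\lfloor k/(40c^3)\rfloor,$$
such that $\iota(x_{ji})=x_{j'i'}$ and $\iota(x_{li})=x_{l'i'}$ for all $i\in A$.

The two resulting subpatterns of $\iota$ avoid $P$. Allowing for the orientations of the four arcs, $\tau(B;p_{j'},p_{l'})$ therefore belongs to a set of at most $16c^{2r}$ permutations which depends only on $\tau(A;p_j,p_l)$.

For fixed $A,B,j,l,j',l'$, condition on the lines outside $B$. By Lemma \ref{random}, this event has probability at most $16c^{2r}\eps^r$. There are at most $4^kk^4$ choices of these sets and indices. Since $r$ grows linearly with $k$, we can fix $\eps$ so small that $4^kk^4\cdot16c^{2r}\eps^r\to0$. This proves the theorem.
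\end{proof}

\begin{rem}
The proofs of Theorems \ref{count} and \ref{doodle} do not exhibit small examples. We do not know the least number of folds of a stable map, or of crossings of a doodle, which is not a link.
\end{rem}

\end{document}
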